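# Deciding the Boolean closure of deterministic top-down tree automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic top-down tree automata inspect the paths of a tree separately, and their languages are closed neither under union nor under complement. We show that it is decidable whether a regular language of finite trees is a Boolean combination of such languages. This was previously known only for a fixed number of languages in the combination. The problem is PTIME-complete for deterministic bottom-up automata and EXPTIME-complete for nondeterministic ones, and so is the corresponding problem for finite unions. For Boolean combinations, decidability extends to infinite trees, where top-down automata have a safety condition. The proofs read a tree as a word along one branch, annotated with the subtrees that hang off it, and characterise the class by a short list of identities on such words.

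## 1. Introduction

*Effective characterisations* are a standard test of how well a class of regular languages is understood. One asks for an algorithm that reads an automaton and decides whether its language belongs to the class. Many such algorithms are known over words. Over trees they are scarce, even for classes that come from very simple machines.

One such machine is the *deterministic top-down tree automaton*. Its state at a node depends only on the labels and directions met on the way from the root. It can therefore only require that all paths belong to a regular word language, and we call the resulting tree languages *path languages*. Even $\{f(0,0),f(1,1)\}$ is not of this form. It is classical that one can decide whether a regular tree language is a path language [Vir81, GS84]. Maneth and Seidl [MS24] do so in polynomial time for deterministic bottom-up automata.

The *Boolean closure* of the path languages is a more robust class. It contains all finite languages, but not all regular ones [Tho84, Jur92]. Whether membership in it is decidable has remained open. The best result we know is due to Löding and Thomas [LT24], who decide, for each fixed $k$, whether a language is a Boolean combination of $k$ path languages. Without a bound on $k$, this gives only a semi-algorithm.

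In this work we settle the problem and determine its complexity. We do the same for finite unions of path languages, and we prove decidability of the Boolean closure over infinite trees.

Our approach resembles one used in the study of first-order logic over infinite trees by Benerecetti, Della Monica, Matteo, Mogavero and Puppis [BDM+26]. They *linearise* a component of a tree automaton: the component becomes a word automaton that reads one branch, and everything that happens off the branch is put into annotations of the letters. Their *visibility* condition then controls what the annotations can conceal. Their automata are also *polarised*, so that an existential path quantifier always has a finite witness.

A Boolean combination of path languages amounts to one unnested layer of polarised path quantifiers that can see directions. We linearise an arbitrary tree automaton and ask what such a layer can learn about the annotations. Inside a loop, it sees neither their order, nor their number, nor which side paths belong to the same subtree. We express these limitations as identities and prove that they are the only obstructions. The loops refer to an unknown finite monoid, which we then eliminate by an argument on words.

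The main results are collected in Figure 1.

| Trees | Input automaton | Target class | Result |
|---|---|---|---|
| finite | deterministic bottom-up | Boolean combinations; finite unions | PTIME-complete (Thm. 6.4) |
| finite | nondeterministic | Boolean combinations; finite unions | EXPTIME-complete (Thm. 6.4) |
| infinite | parity | Boolean combinations | decidable (Thm. 6.2) |

*Figure 1. Membership problems for classes generated by path languages.*

**Related work.** Nesting path quantifiers leads to chain logic and to PDL; see [BM17, HKS18] for the algebraic view. Boolean combinations of arbitrary open sets of infinite trees, a larger class than ours, were characterised in [BP12].

Our identities are modelled on those for locally testable word languages [BS73] and on the guarded operations on trees of [BS09, PS11]. We borrow the word "tame" from [PS11]. In those works a guard is a neighbourhood of bounded size, whereas ours is an arbitrary regular property of the path from the root. Lemma 4.1 is the classical lemma behind Simon's theorem on graph congruences [Eil76]. Section 5 rests on a theorem of Le Saëc, Pin and Weil [LPW91], and reflects the known structure of stabilisers in free profinite semigroups [RS01].

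**Organisation.** Section 2 fixes notation. Section 3 introduces the identities and shows that they are necessary, and Section 4 shows that they are sufficient. Section 5 solves an auxiliary problem on words. Section 6 derives the algorithms and the lower bounds. Section 7 discusses further questions.

## 2. Preliminaries

**Trees and paths.** Let $\Sigma$ be a finite ranked alphabet. In the *finite setting*, all trees are finite. In the *infinite setting*, trees may be finite or infinite; they are all infinite if $\Sigma$ has no constants. Statements apply to both settings unless one is named.

Let $\Gamma=\{(f,i): f\in\Sigma,\ 1\le i\le \mathrm{rank}(f)\}$. The *access word* of a node is the word over $\Gamma$ that lists, from the root down, the label of each proper ancestor and the direction taken there. The *path* to a node is $wf$, where $w$ is its access word and $f$ its label. Paths are thus finite and may end at any node.

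**Contexts.** A *context* is a tree in which one subtree is replaced by a hole $\square$. Its *spine* is the access word of the hole. We write $CD$ and $C[t]$ for the results of filling the hole of $C$ with a context $D$ or a tree $t$.

A *step* is a context whose spine has one letter. The other subtrees below its root are its *side trees*. Every context is uniquely a product of steps. In the infinite setting, an infinite product of contexts with non-empty spines is a tree, and $X^\omega=XX\cdots$.

A *fork* is a term $F(x,y)=f(\dots,W_1[x],\dots,W_2[y],\dots)$, where the contexts $W_1,W_2$ occupy distinct directions $i,j$ and the other arguments are trees. Its two spines are the access words of $x$ and $y$.

**Values and profiles.** Fix a regular tree language $L$.

- In the finite setting, $L$ is given by a complete deterministic bottom-up automaton. The *value* $h(t)$ of a tree is the state reached at its root.
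- In the infinite setting, $L$ is given by a nondeterministic parity automaton. The value $h(t)$ is the set of states from which $t$ is accepted.

In both cases the set $Q$ of values of trees is finite and computable [CDG+07, Rab69]. The value of $t$ determines whether $t\in L$, and $h(f(t_1,\dots,t_k))$ is computable from $f$ and the $h(t_i)$.

The *type* of a step is its spine letter, annotated with the values of its side trees. Replacing a step by one of the same type does not change the value of a tree. The sequence of types of its steps is the linearisation of a context.

Every context also has a *profile*. In the finite setting, this is the map it induces on $Q$. In the infinite setting, it is the set of triples $(q,c,q')$ such that some run on the context starts in $q$, reaches the hole in $q'$, is accepting on all side trees, and has largest priority $c$ along the spine. We use the following standard facts.

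- Profiles form a computable finite monoid, and the profile of a step is computable from its type. Hence the set $K_v$ of spines of contexts with profile $v$ is an effectively regular language.
- The value of $C[t]$ is computable from $h(t)$ and the profile of $C$.
- In the infinite setting, if $X_1,X_2,\dots$ have non-empty spines and the same profile, then $h(X_1X_2\cdots)=h(X_1^\omega)$. This value is computable from the profile.

For $p\in\Gamma^*\Sigma$, let
$$\beta(p)=\{h(t): p\text{ is a path of }t\}.$$
The set $\beta(wf)$ is computable from $f$ and the profiles $v$ with $w\in K_v$. So the preimages of $\beta$ are effectively regular.

**Path languages.** A *deterministic top-down automaton* has finitely many states, an initial state, and a partial map sending a state and a letter $f$ to a tuple of $\mathrm{rank}(f)$ states. It accepts a tree if, starting from the initial state at the root, a transition is available at every node. This is the classical model on finite trees, and the deterministic safety automaton on infinite ones. Its language is a *path language*.

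A *morphism* always means a morphism $\nu$ from $\Gamma^*$ to a finite monoid. The *$\nu$-colour* of a path $wf$ is $(\nu(w),f)$, and $\mathrm{col}_\nu(t)$ is the set of colours of the paths of $t$. Part (1) below is essentially the characterisation by set acceptance from [LT24].

**Proposition 2.1.**

1. *$L$ is a Boolean combination of path languages iff, for some $\nu$, membership of $t$ in $L$ depends only on $\mathrm{col}_\nu(t)$.*
2. *$L$ is a finite union of path languages iff, for some $\nu$, the conditions $t\in L$ and $\mathrm{col}_\nu(s)\subseteq\mathrm{col}_\nu(t)$ imply $s\in L$.*

*Proof.* Given finitely many automata, let $\nu$ send a word to the partial maps it induces on their states. Each automaton accepts $t$ iff $\mathrm{col}_\nu(t)$ avoids a certain set of colours. This gives both forward implications.

Conversely, for every set $G$ of colours, $\{s:\mathrm{col}_\nu(s)\subseteq G\}$ is a path language: use the monoid as the set of states. Under (1), $L$ is a Boolean combination of these languages. Under (2), it is the union of those with $G=\mathrm{col}_\nu(t)$ for some $t\in L$. ∎

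## 3. Guarded identities

For trees, write $s\sim t$ if both or neither belong to $L$. For contexts, write $U\approx V$ if $U[t]\sim V[t]$ for all $t$. We will often use that $U\approx V$ implies $UC\approx VC$.

Let $\mu:\Gamma^*\to M$ be a morphism. For a context $C$, let $\mu(C)$ be the image of its spine. A word or context $X$ is a *loop at* $m\in M$ if $m\,\mu(X)=m$.

**Definition 3.1.** Steps $a_1,\dots,a_k$, with $k\ge1$, *cover* a step $a$ if all have the same spine letter $(f,i)$ and the following holds. For every $j\neq i$ and every path $p$ of the side tree of $a$ in direction $j$, the set $\beta(p)$ contains the value of the side tree in direction $j$ of some $a_l$.

Covering depends on $a_1,\dots,a_k$ only through their types, and every step covers itself.

**Definition 3.2.** $L$ is *$\mu$-tame* if the following hold for every context $U$, where "loop" means "loop at $\mu(U)$".

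- **(I1)** $UXX\approx UX$ for all loops $X$.
- **(I2)** $UXY\approx UYX$ for all loops $X,Y$.
- **(I3)** $U(aZ)(a_1Z)\cdots(a_kZ)\approx U(a_1Z)\cdots(a_kZ)$ whenever $aZ$ is a loop and the steps $a_1,\dots,a_k$ cover the step $a$.
- **(I4)** $U[F(s,t)]\sim U[F(t,s)]$ for all trees $s,t$ and all forks $F$ whose two spines are loops.
- **(I5)** In the infinite setting only: $UX[Y^\omega]\sim UY[X^\omega]$ for all loops $X,Y$ with non-empty spines.

**Example 3.3.** Let $N$ be the set of trees, over a binary letter $f$ and constants $0,1$, that have exactly one leaf $1$. Given $\mu$, choose $n\geq1$ such that $\mu((f,1)^n)$ is idempotent, and put
$$U=f(\square,0)^n,\qquad X=f(\square,1)\,f(\square,0)^{n-1}.$$
Then $X$ is a loop at $\mu(U)$, and $UX[0]\in N$ while $UXX[0]\notin N$. So $N$ violates (I1) for every $\mu$.

Identity (I3) detects a different obstruction. The steps $f(\square,f(0,1))$ and $f(\square,f(1,0))$ cover $f(\square,f(1,1))$. Hence a tame language cannot test whether $f(1,1)$ hangs off the leftmost branch.

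**Lemma 3.4.** *If membership of $t$ in $L$ depends only on $\mathrm{col}_\mu(t)$, then $L$ is $\mu$-tame.*

*Proof.* Extend $\mathrm{col}=\mathrm{col}_\mu$ to contexts by ignoring the hole, and let $M$ act on colours by $m\cdot(m',f)=(mm',f)$. If $X_1,\dots,X_n$ are loops at $m=\mu(U)$, then
$$\mathrm{col}(UX_1\cdots X_n[t])=\mathrm{col}(U)\ \cup\ \bigcup_l m\cdot\mathrm{col}(X_l)\ \cup\ m\cdot\mathrm{col}(t).$$
This gives (I1) and (I2), and the same computation for infinite products gives (I5). In (I4), both arguments of the fork are reached with image $m$, so the two sides have the same colours.

For (I3), choose in each side tree of $a$ one path of each colour occurring there. For each of these finitely many paths, covering gives a step that has the type of some $a_l$ and has this path in the corresponding side tree. Call these steps $b_1,\dots,b_n$, and put
$$W=(a_1Z)\cdots(a_kZ),\qquad W'=W(b_1Z)\cdots(b_nZ).$$
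Steps of equal type are interchangeable, so (I1) and (I2) give $UW\approx UW'$ and $U(aZ)W\approx U(aZ)W'$. Moreover $m\cdot\mathrm{col}(aZ)\subseteq m\cdot\mathrm{col}(W')$, so $U(aZ)W'\approx UW'$. ∎

## 4. Characterisation of the Boolean closure

We now prove the converse. In Lemmas 4.1–4.3, $L$ is assumed to be $\mu$-tame.

### 4.1 Absorption of loops

When a product of steps $a_1\cdots a_n$ is *placed at* $m\in M$, the step $a_l$ is *located at* $m\,\mu(a_1\cdots a_{l-1})$. A *located step* is a pair consisting of a location and a step. An outermost context $U$ is placed at the identity, and a context that follows $U$ is placed at $\mu(U)$.

**Lemma 4.1.** *If $Y$ is a loop at $m=\mu(U)$ and all its located steps occur in $U$, then $UY\approx U$.*

*Proof.* We show by induction that every prefix $Y'$ of $Y$ has a continuation $S$ such that $Y'S$ is a loop at $m$ and $UY'S\approx U$. For the empty prefix, take $S$ empty.

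Suppose $S$ works for $Y'$, and let $a$ be the next step, located at $m'$. Write $U=U_1aS'$ with $\mu(U_1)=m'$. Then $aS'Y'$ is a loop at $m'$ and $Y'aS'$ is a loop at $m$. By (I1) and (I2),
$$
\begin{aligned}
U&\approx UY'S=U_1(aS'Y')S\approx U_1(aS'Y')(aS'Y')S\\
&=U(Y'aS')(Y'S)\approx U(Y'S)(Y'aS')\approx UY'aS'.
\end{aligned}
$$
So $S'$ works for $Y'a$.

For $Y'=Y$, the continuation $S$ is itself a loop at $m$. Hence $UY\approx UYSY\approx UYS\approx U$. ∎

A located step $(m',a)$ is *covered by $U$* if $a$ is covered by some steps of $U$ located at $m'$. A placed context is covered by $U$ if all its located steps are.

**Lemma 4.2.** *If $Y$ is a loop at $\mu(U)$ covered by $U$, then $UY\approx U$.*

*Proof.* Fix a located step $(m',a)$ of $Y$ and write $Y=P_0aS_0$. Replace every step of $P_0$ and $S_0$ by a step of $U$ with the same location and spine letter, obtaining $P$ and $S$. Put $Z=SP$, so that $aZ$ is a loop at $m'=\mu(UP)$.

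Let $a_1,\dots,a_k$ be steps of $U$ located at $m'$ that cover $a$. By Lemma 4.1 and then (I3),
$$U\approx UP(a_1Z)\cdots(a_kZ)a_1S\approx UP(aZ)(a_1Z)\cdots(a_kZ)a_1S.$$
So some loop $Y'$ at $\mu(U)$ contains $(m',a)$ and satisfies $UY'\approx U$.

Append one such loop to $U$ for each located step of $Y$. This gives $U'\approx U$ with $\mu(U')=\mu(U)$, in which all located steps of $Y$ occur. By Lemma 4.1, $UY\approx U'Y\approx U'\approx U$. ∎

### 4.2 A colouring of paths

An *edge* is a pair $(m,\gamma)\in M\times\Gamma$, viewed as an arrow from $m$ to $m\,\mu(\gamma)$. A word read from $m$ traverses a sequence of edges. Let $E(U)$ be the set of edges traversed by the spine of $U$ from the identity.

For $m\in M$ and a set $\Lambda$ of edges, we define a colouring $\kappa_{m,\Lambda}$ of paths $p=wf$, by induction on the number of edges outside $\Lambda$. Read $w$ from $m$.

- If only edges of $\Lambda$ are traversed, then $\kappa_{m,\Lambda}(p)=(\beta(p),\ m\,\mu(w),\ f)$.
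- Otherwise, let $e$ be the first edge outside $\Lambda$, let $m'$ be its target, and let $p'$ be the part of $p$ after it. Then $\kappa_{m,\Lambda}(p)=(\beta(p),\ e,\ \kappa_{m',\Lambda\cup\{e\}}(p'))$.

By the same induction, each colouring has finite range and regular preimages. Write $\kappa_{m,\Lambda}(t)$ for the set of colours of the paths of $t$.

**Lemma 4.3.** *Let $U$ be a context, $m=\mu(U)$ and $\Lambda=E(U)$. If $\kappa_{m,\Lambda}(s)=\kappa_{m,\Lambda}(t)$, then $U[s]\sim U[t]$.*

*Proof.* We use induction on the number of edges outside $\Lambda$.

Let $G\subseteq M$ be the set of elements reachable from $m$ along edges of $\Lambda$. A *link* from $m_1$ to $m_2$ is a context that, placed at $m_1$, leads to $m_2$ and has all its located steps in $U$. Links exist between any two elements of $G$. Indeed, there are links from $m$ to all of $G$ by definition, and a suffix of $U$ leads from the target of any edge of $\Lambda$ back to $m$.

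**Case 1: there are $m'\in G$, a letter $f$ and $i\ne j$ such that $(m',(f,i))$ and $(m',(f,j))$ both belong to $\Lambda$.**

Let $n_1,n_2\in G$ be the targets of these two edges. Choose a step $a$ of $U$ located at $m'$ with spine $(f,i)$, and let $g_0$ be its side tree in direction $j$. Choose links
$$P:m\to m',\quad S:m'\to m,\quad W_1:n_1\to m',\quad W_2:n_2\to m',\quad W_3:m'\to n_2 .$$
Let $F(x,y)$ be obtained from $a$ by putting $W_1[x]$ in direction $i$ and $W_2[y]$ in direction $j$. Both spines of $F$ are loops at $m'$. Put $g=W_3[g_0]$ and, for a tree $r$, put $X_r=F(\square,S[r])$. Then
$$U[r]\ \sim\ UPaW_1S[r]\ \sim\ UP[F(S[r],g)]\ \sim\ UP[F(g,S[r])]=UPX_r[g].\tag{1}$$
The first equivalence is Lemma 4.1. The second is Lemma 4.1 applied to the loop $W_2W_3$ and the context above $g_0$, which begins with $U$ and has image $n_2$. The third is (I4).

Every path $p$ of $s$ has the same $\beta$-image as some path of $t$, so it is a path of a tree with value $h(t)$. Hence every path of $W_2S[s]$ is a path of a tree with value $h(W_2S[t])$. Thus the first step of $X_t$ covers that of $X_s$. Their remaining steps coincide, so $X_s$ is covered by $UPX_t$, and Lemma 4.2 gives
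$$UPX_t\approx UPX_tX_s.\tag{2}$$
Symmetrically, $UPX_s\approx UPX_sX_t$. By (I2), $UPX_t\approx UPX_s$, and (1) yields $U[t]\sim U[s]$.

**Case 2: there are no such $m',f,i,j$.**

The *trunk* of a tree consists of the nodes whose access word, read from $m$, traverses only edges of $\Lambda$. Every trunk node has at most one child in the trunk. So the trunk is a finite or infinite branch, which we view as a product of steps placed at $m$. Call a finite prefix of this product *full* if it contains every pair of a location and a type that occurs in the whole product.

*Claim 1. If $C$ is a full prefix of the trunk of $t$, then every located step on the trunk of $s$ is covered by $UC$.*

Let $(m',a)$ be such a step, with spine $(f,i)$. Its edge is in $\Lambda$, so $U$ has at least one step with this location and spine. Let $p$ be a path of the side tree of $a$ in a direction $j\neq i$. The edge $e=(m',(f,j))$ is outside $\Lambda$, so the colour of the corresponding path of $s$ records $e$ and $\beta(p)$.

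Some path of $t$ has the same colour. It leaves the trunk of $t$ in direction $j$, at a node with label $f$ and location $m'$, and continues with a path $p'$ such that $\beta(p')=\beta(p)$. At that node the trunk continues in direction $i$. We have found a step on the trunk of $t$, with location $m'$ and spine $(f,i)$, whose side tree in direction $j$ has its value in $\beta(p)$. Since $C$ is full, the claim follows. It also holds with $s$ and $t$ exchanged.

*Claim 2. Let $C,C'$, placed at $m$, both lead to $m_1\in G$. If $C'$ is covered by $UC$ and $C$ is covered by $UC'$, then $UC\approx UC'$.*

Let $Z$ be a link from $m_1$ to $m$. By Lemma 4.2, (I2) and Lemma 4.2 again,
$$UC\approx UC(ZC')(ZC)=U(CZ)(C'Z)C\approx U(C'Z)(CZ)C=UC'(ZC)(ZC)\approx UC'.$$

*Case 2a: one of the trunks is finite.* Say that $s=C'[f(s_1,\dots,s_k)]$, where the displayed $f$ is the last trunk node, located at $m_1$. No edge $(m_1,(f,i))$ belongs to $\Lambda$. So, in any tree, a trunk node with location $m_1$ and label $f$ is the last one.

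The colour of the path to this node records $m_1$ and $f$, and also occurs in $t$. Hence $t=C[f(t_1,\dots,t_k)]$, with the last trunk node again located at $m_1$. Claims 1 and 2 give $UC\approx UC'$, so
$$U[t]\sim UC'[f(t_1,\dots,t_k)].$$

Fix $i$, and let $e=(m_1,(f,i))$ have target $m'$. In both trees, the paths whose first edge outside $\Lambda$ is $e$ are exactly those entering the $i$-th child of the last trunk node. Therefore $\kappa_{m',\Lambda\cup\{e\}}(s_i)=\kappa_{m',\Lambda\cup\{e\}}(t_i)$. The context
$$UC'f(s_1,\dots,s_{i-1},\square,t_{i+1},\dots,t_k)$$
has image $m'$ and edge set $\Lambda\cup\{e\}$. By the induction hypothesis, we may replace $t_i$ by $s_i$ in it. Doing this for $i=1,\dots,k$ gives $U[t]\sim U[s]$.

*Case 2b: both trunks are infinite.* We first make an observation. If $X,Y$ are loops at $\mu(V)$ with non-empty spines, both covered by $V$, then Lemma 4.2 and (I5) give
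$$V[X^\omega]\sim VY[X^\omega]\sim VX[Y^\omega]\sim V[Y^\omega].\tag{3}$$

By Ramsey's theorem, $t=CX_1X_2\cdots$, where $C$ is a full prefix leading to some $m_1$, and the $X_l$ are loops at $m_1$ with non-empty spines and equal profiles. So $h(t)=h(C[X^\omega])$ for $X=X_1$. Likewise $h(s)=h(C'[Y^\omega])$, where $C'$ is a full prefix leading to some $m_2$ and $Y$ is a loop at $m_2$ on the trunk of $s$.

Choose links $P:m_1\to m_2$ and $S:m_2\to m_1$. By Claim 1, we may apply (3) with $V=UC$ and then with $V=UCP$:
$$UC[X^\omega]\sim UC[(PYS)^\omega]=UCP[(YSP)^\omega]\sim UCP[Y^\omega].$$
Claims 1 and 2 give $UCP\approx UC'$. Hence $U[t]\sim UC'[Y^\omega]\sim U[s]$. ∎

We obtain the characterisation.

**Theorem 4.4.** *A regular tree language is a Boolean combination of path languages iff it is $\mu$-tame for some morphism $\mu$.*

*Proof.* Necessity follows from Proposition 2.1 and Lemma 3.4.

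For sufficiency, apply Lemma 4.3 to the empty context: membership of $t$ depends only on $\kappa_{1,\emptyset}(t)$. This colouring has finite range and regular preimages. So, for some $\nu$, the $\nu$-colour of a path determines its $\kappa_{1,\emptyset}$-colour, and Proposition 2.1 applies. ∎

### 4.3 Finite unions

Consider one more condition, for all contexts $U$, trees $t$ and loops $X$ at $\mu(U)$.

- **(D)** If $UX[t]\in L$, then $U[t]\in L$.

**Theorem 4.5.** *In the finite setting, $L$ is a finite union of path languages iff, for some $\mu$, it is $\mu$-tame and satisfies (D).*

*Proof.* For necessity, take $\mu$ from Proposition 2.1(2). Lemma 3.4 gives tameness, and (D) holds because $\mathrm{col}_\mu(U[t])\subseteq\mathrm{col}_\mu(UX[t])$.

For sufficiency, we prove a one-sided form of Lemma 4.3, by the same induction: if $\kappa_{m,\Lambda}(s)\subseteq\kappa_{m,\Lambda}(t)$ and $U[t]\in L$, then $U[s]\in L$.

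In Case 1, the proofs of (1) and (2) use only this inclusion. They give $UPX_tX_s[g]\in L$. Deleting $X_t$ by (D) and applying (1) gives $U[s]\in L$.

In Case 2a, the inclusion suffices to match the last trunk node of $s$ with that of $t$, and to prove Claim 1 as stated. With $Z$ a link from $m_1$ to $m$, Lemma 4.2 gives $UC\approx UC(ZC')=U(CZ)C'$. Deleting $CZ$ by (D) yields $UC'[f(t_1,\dots,t_k)]\in L$. The colours of each $s_i$ are among those of $t_i$, so the induction hypothesis gives $U[s]\in L$.

Now take $U$ empty, choose $\nu$ as in Theorem 4.4, and apply Proposition 2.1(2). ∎

## 5. Stable triples of word languages

Theorems 4.4 and 4.5 still quantify over all morphisms. This section, which concerns only words, provides the tool that removes this quantifier.

**Definition 5.1.** A triple $(K_0,K_1,K_2)$, with $K_0\subseteq\Gamma^*$ and $K_1,K_2\subseteq\Gamma^+$, is *stable* if, for every morphism $\nu$, there are $u\in K_0$, $x\in K_1$ and $y\in K_2$ such that $\nu(ux)=\nu(u)=\nu(uy)$.

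**Proposition 5.2** ([LPW91]). *Every finite semigroup is a quotient of a finite semigroup $T$ whose right stabilisers are idempotent: for all $s,t\in T$, if $st=s$ then $t^2=t$.*

**Lemma 5.3.** *Stability is decidable in polynomial time for triples given by nondeterministic word automata.*

*Proof.* Take the disjoint union of the three automata, and let $R_w$ be the relation on its states induced by a word $w$. A relation *accepts for $K_i$* if it relates an initial state to a final state of the $i$-th automaton. For a relation $R$, put
$$R^\sharp=\{(p,q): (p,r),(r,r),(r,q)\in R\text{ for some }r\}.$$
This operation is monotone, and $R^\sharp\subseteq R^n$ for all $n\ge2$. If $R$ is idempotent, then $R^\sharp=R$, because a long $R$-path repeats an inner state.

For words $u,x,y$, define
$$B=R_y^\sharp,\qquad A=(R_xB)^\sharp,\qquad I=R_uA.$$
Call $(u,x,y)$ a *witness* if $I$ accepts for $K_0$, one of $A,B$ accepts for $K_1$, and the other accepts for $K_2$. We claim that the triple is stable iff it has a witness.

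Suppose that $(u,x,y)$ is a witness, and let $\nu$ be a morphism. Choose $n\ge2$ such that all $n$-th powers in its monoid are idempotent. Put
$$\hat y=y^n,\qquad \hat x=(x\hat y)^n,\qquad \hat u=u\hat x.$$
Then $B\subseteq R_{\hat y}$, $A\subseteq R_{\hat x}$ and $I\subseteq R_{\hat u}$. So $\hat u\in K_0$, and $\hat x,\hat y$ belong to $K_1,K_2$ in some order. Both are suffixes of $\hat u$ with idempotent images. Hence $\nu(\hat u\hat x)=\nu(\hat u)=\nu(\hat u\hat y)$.

Conversely, suppose that the triple is stable. Apply Proposition 5.2 to the semigroup $\{R_w:w\in\Gamma^+\}$. Choosing preimages of the letters gives $\tau:\Gamma^+\to T$ through which $w\mapsto R_w$ factors. Extend $\tau$ to $\Gamma^*$ by adjoining an identity. Let
$$\nu(w)=\big(\tau(w),\ \{R_z: z\text{ is a non-empty suffix of }w\}\big).$$
Since $\nu(w)$ and $\nu(w')$ determine $\nu(ww')$, this is a morphism.

Take $u,x,y$ as in Definition 5.1. As $x$ is non-empty and $\nu(ux)=\nu(u)$, the word $u$ is non-empty. By the choice of $T$, the relations $R_x,R_y$ are idempotent. Also $R_uR_x=R_u=R_uR_y$.

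By the second component of $\nu$, both $R_x$ and $R_y$ are induced by suffixes of $u$. One of these suffixes is a suffix of the other. Exchanging $x$ and $y$ if needed, we get $R_x=R_zR_y$ for some word $z$, and hence $R_xR_y=R_x$. It follows that $B=R_y$, $A=R_x$ and $I=R_u$. So $(u,x,y)$ is a witness, and the claim is proved.

Unfolding the definitions, being a witness means that a constant number of states can be chosen so as to satisfy 28 conditions $(p,q)\in R_w$, with $w\in\{u,x,y\}$. There are polynomially many choices of states. For each choice, the existence of each of the three words is a reachability question in a product of constantly many copies of the automaton. ∎

## 6. Decidability and complexity

An *instance* of one of our conditions is a choice of its contexts, steps and trees, including a tree for the hole in the case of $\approx$. We require the covering hypothesis, but not the hypotheses about loops. The *spines* of an instance are $(u,x,y)$, where $u$ is the spine of $U$ and $x,y$ are the spines that the condition requires to be loops. If there is only one of these, then $x=y$. An instance is *violated* if the conclusion fails. In that case $x$ and $y$ are non-empty.

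A *test family* for a list of conditions is a finite set of triples of regular languages, as in Definition 5.1, with two properties:

- the spines of every violated instance lie in $K_0\times K_1\times K_2$ for some triple of the family;
- for every triple of the family and all $(u,x,y)\in K_0\times K_1\times K_2$, some violated instance has spines $(u,x,y)$ or $(u,x,x)$.

**Lemma 6.1.** *A list of conditions with a test family holds for some $\mu$ iff no triple of the family is stable.*

*Proof.* A stable triple supplies, for every $\mu$, a violated instance that satisfies the hypotheses about loops.

If no triple is stable, choose for each one a morphism refuting its stability, and let $\mu$ be their product. Then no violated instance satisfies the hypotheses about loops for $\mu$. ∎

**Theorem 6.2.** *In both settings, it is decidable whether a regular tree language is a Boolean combination of path languages. If it is, such a combination can be computed.*

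*Proof.* In the presence of (I1) and (I2), we may restrict (I3) to steps $a_1,\dots,a_k$ of pairwise distinct types. Summarise an instance by the profiles of its contexts, the types of its steps, the values of its trees, and the letter, directions and other argument values of its fork. There are finitely many summaries, and we can compute from a summary whether the instance is violated.

For (I3), keep only the summaries in which some step of the type given for $a$ is covered by the types given for the $a_l$. This is decidable. In each direction, we need a tree of a prescribed value all of whose paths lie in a regular language defined from $\beta$. That is an emptiness question for a regular tree language.

For each remaining violated summary, let $K_0=K_v$, where $v$ is the profile of $U$. Define $K_1$ and $K_2$ as follows, with $v$ the profile of the context named:

- for $X$ or $Y$, take $K_v\cap\Gamma^+$;
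- for $Z$ in (I3), take $\gamma K_v$, where $\gamma$ is the spine letter of the steps;
- for $W_1$ and $W_2$ in (I4), take $(f,i)K_v$ and $(f,j)K_v$, respectively.

If there is only one loop spine, let $K_2=K_1$. The contexts of an instance can be chosen independently of each other, so these triples form a test family. Theorem 4.4 and Lemmas 6.1 and 5.3 give decidability.

If the answer is positive, enumerate morphisms until one satisfies the condition in Proposition 2.1(1). That condition is decidable, since the trees with a given set of colours form a regular language. ∎

To reach polynomial time, we replace covering by a local operation. Let $a_1,a_2$ be steps with the same spine letter. Suppose that a node in a side tree of $a_1$ and a node in a side tree of $a_2$ have the same access word, measured from the roots of the steps. An *exchange* swaps the subtrees at these two nodes, producing steps $a_1',a_2'$.

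- **(I3′)** $U(a_1Z)(a_2Z)\approx U(a_1'Z)(a_2'Z)$ for every exchange such that $a_1Z$ is a loop at $\mu(U)$.

The next proof uses the classical argument that closure under subtree exchange implies path closure.

**Lemma 6.3.** *In the finite setting, Theorems 4.4 and 4.5 remain true with (I3′) in place of (I3).*

*Proof.* The two sides of (I3′) have the same $\mu$-colours, so it is necessary, as in Lemma 3.4. It remains to derive (I3) from (I1), (I2) and (I3′).

Given the data of (I3), put $V=U(a_1Z)\cdots(a_kZ)$. Let $\mathcal S$ be the set of steps $b$, with the spine letter of $a$, such that $V(bZ)\approx V$. By (I2), it suffices to show that $a\in\mathcal S$.

By (I1) and (I2), $\mathcal S$ contains every step with the type of some $a_l$. It is also closed under exchanges. Indeed, if $b_1,b_2\in\mathcal S$, then $V\approx V(b_1Z)(b_2Z)\approx V(b_1'Z)(b_2'Z)$. By (I1) and (I2), the last context absorbs a further $b_1'Z$ or $b_2'Z$, and therefore so does $V$.

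We show, from the leaves up, that for every node in a side tree of $a$, some step of $\mathcal S$ has the same subtree at the same access word. For a leaf, this follows from covering. For an inner node, take such steps for all its children. The step for the first child has the correct label at the node, and exchanges import the subtrees of the other children into it.

Finally, start from $a_1$ and import all side trees of $a$ by exchanges. The result is $a$. ∎

Below, the size of a deterministic bottom-up automaton is that of its full transition table.

**Theorem 6.4.** *Deciding whether a regular language of finite trees is a Boolean combination of path languages is PTIME-complete for deterministic bottom-up automata, and EXPTIME-complete for nondeterministic automata. The same holds for finite unions of path languages.*

*Proof.* **Upper bounds.** Determinisation takes exponential time, so it suffices to treat deterministic automata. For $k\le3$ and $\bar p,\bar q\in Q^k$, let $K(\bar p,\bar q)$ be the set of spines of contexts that map $p_l$ to $q_l$ for all $l$. This language has a nondeterministic automaton with state set $Q^k$, which guesses the annotation of each letter. It can be built in polynomial time.

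We construct a test family for (I1), (I2), (I3′), (I4) and, for unions, (D). Proceed as in Theorem 6.2, but record the action of each context only on the values to which it is applied in the instance. The context $U$ is applied to two values, one for each side. Each of $X,Y,W_1,W_2$ is applied to at most two values, and $Z$ to at most three. The languages $K(\bar p,\bar q)$ then take the place of the $K_v$.

For (I3′), we must check that four given types arise from an exchange. They must share a spine letter, and there must be a side direction $j$ outside which $a_1'$ agrees with $a_1$ and $a_2'$ with $a_2$. Let $r_1,r_1',r_2,r_2'$ be their values in direction $j$. An exchange with these values exists iff, for some $p_1,p_2\in Q$,
$$K\big((p_1,p_2),(r_1,r_1')\big)\ \cap\ K\big((p_1,p_2),(r_2',r_2)\big)\neq\emptyset .$$
This can be tested in polynomial time.

A summary now consists of constantly many states, letters, directions and tuples of side values. Each such tuple is part of a row of the transition table. So the test family is computable in polynomial time, and Lemmas 6.3, 6.1 and 5.3 give the bound.

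**Lower bounds.** Over alphabets of rank at most two, universality of nondeterministic tree automata is EXPTIME-hard, and emptiness of deterministic bottom-up automata is PTIME-hard [Sei90, CDG+07].

Let $H$ be a tree language over $\Sigma$. Take $N$ from Example 3.3, over a disjoint alphabet, and a fresh binary letter $c$. With $s$ ranging over $\Sigma$-trees and $t$ over $\{f,0,1\}$-trees, put
$$H_\vee=\{c(s,t):s\in H\text{ or }t\in N\},\qquad H_\wedge=\{c(s,t):s\in H\text{ and }t\in N\}.$$
A nondeterministic automaton for $H_\vee$ is computable in logarithmic space from one for $H$. The same holds for $H_\wedge$ and deterministic automata.

If $H$ is universal, then $H_\vee$ is a path language. Otherwise, choose $s\notin H$ and prefix the context $U$ of Example 3.3 with $c(s,\square)$. This shows that $H_\vee$ violates (I1) for every $\mu$. Likewise, $H_\wedge$ is the empty path language if $H$ is empty, and violates (I1) for every $\mu$ otherwise. Both reductions therefore work for both target classes. ∎

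Combining this with the procedure of [LT24] for fixed $k$ gives the following.

**Corollary 6.5.** *Given a regular language of finite trees, one can compute the least $k$ such that it is a Boolean combination of $k$ path languages, or report that no such $k$ exists.*

## 7. Discussion

We characterised the Boolean closure of the path languages by identities on linearised contexts, and showed how to decide whether some guard makes them true. We close with four questions that our proofs do not answer.

**Size of the combination.** The decision procedure never builds the colouring $\kappa$, which can be very large. We have not determined how many path languages are needed in the worst case, nor how large their automata must be. The degree of the polynomial in Theorem 6.4 has not been optimised either.

**Separation.** One may ask whether two regular languages can be separated by a Boolean combination of path languages. Our argument transforms one tree into another through intermediate trees, and uses that each of them lies in $L$ or in its complement. It does not apply when intermediate trees may lie outside both given languages.

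**Counter-free path languages.** In [BDM+26], first-order logic corresponds to counter-free linearisations. The analogous restriction here asks for Boolean combinations of counter-free top-down automata. Both the map $\beta$ and the semigroup of Proposition 5.2 may involve groups, so this case needs a further argument.

**Beyond polarised acceptance.** On infinite trees, (I5) holds because a safety automaton cannot tell which of two loops is repeated forever. It fails for deterministic parity automata, whose Boolean closure is not covered by Theorem 6.2.
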